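\documentclass[twocolumn,aps,pra]{revtex4}

\usepackage{amsmath}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Spin Gradient Thermometry and Cooling Below the Superexchange Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A magnetic field gradient can both cool a two-component Mott insulator and measure its temperature. The independent-site theory of these methods ends at the superexchange scale $J$. We derive the thermodynamics of the three-dimensional quantum spin model far below that scale, with controlled errors. For $n$ atoms per site, a gradient $g$, and an entropy $\sigma$ per column of sites, adiabatic cooling of a long sample gives $T\simeq1.32\,(nJ)^{3/5}(g\sigma)^{2/5}$ when the exchange is isotropic and ferromagnetic. The same expression is an asymptotic upper bound for easy-plane and antiferromagnetic exchange. In the isotropic case the width of the domain wall ceases to measure the temperature, but the wings of the spin profile still do.
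\end{abstract}

\maketitle

A Mott insulator made of two hyperfine states is a quantum magnet whose spins are coupled by superexchange~\cite{ddl,ks}. Its ordered phases appear at temperatures comparable to the superexchange energy $J$, which lies in the picokelvin range for $^{87}$Rb. Any method of cooling or thermometry intended for these phases must therefore be understood at $T<J$, where the spins can no longer be treated one at a time.

Two such methods use a field gradient to pull the components into separate domains. The width of the wall between the domains serves as a thermometer~\cite{thermo}, and lowering the gradient cools the sample~\cite{medley}. Weld \emph{et al.}~\cite{weld} analyzed both methods in a model of independent sites. They found that the temperature eventually falls in proportion to the gradient, and concluded that the Curie or N\'eel temperature can be crossed. They also pointed out that their model cannot give the dependence of temperature on gradient beyond that point. Here we obtain this dependence, together with the response of the thermometer, and we make no classical, mean-field, or spin-wave approximation to the spin Hamiltonian.

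Superexchange has previously been included in approximate treatments. Natu and Mueller~\cite{natu} simulated classical spins. They found that exchange sets the wall width at low temperature, suggested that the wall has transverse order, and saw cooling stop in their 30-layer sample when the energy step per site reached $J$. Li \emph{et al.}~\cite{li} studied the effect of exchange on the wall with dynamical mean-field theory. For the uniform quantum ferromagnet in zero field, Correggi, Giuliani, and Seiringer~\cite{cgs} proved that free magnons give the leading low-temperature free energy. We use their division into boxes and their bound on the spectrum of a box. Our comparison with free bosons, in terms of spin-1/2 constituents, is related to Klippel's in two dimensions~\cite{klippel}. The additional difficulty in a gradient is the wall. Its energy exceeds the thermal free energy at fixed entropy, so it has to be determined accurately before the entropy can be extracted.

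We consider a cubic lattice with a fixed number $n$ of atoms on every site, and set $k_B$ and the lattice constant to one. The sample has $L$ layers, at $x=\pm1/2,\dots,\pm(L-1)/2$, and a periodic cross section of $A=L_\perp^2$ sites. A line of sites along the gradient will be called a column. For spin-independent interactions $U$ and tunneling $t$, second-order perturbation theory gives spins $S=n/2$, an exchange $J=4t^2/U$, and the Hamiltonian
\begin{equation}
H=H_0+g\sum_i|x_i|\,q_i,\quad
H_0=J\sum_{\av{ij}}(S^2-\mathbf S_i\cdot\mathbf S_j).
\label{H}
\end{equation}
Here $g$ is the change in Zeeman splitting per site, and $q_i=S-\sgn(x_i)S_i^z$ counts the atoms that oppose the local field. As in Ref.~\cite{weld}, the zero of the field lies at the center, so that the mean magnetization vanishes. We write $\nu_x=\av{q_i}$ and $m_x=\av{S_i^z}/S$ for a site in layer $x$. The free energy $F=-(T/A)\ln\mathrm{Tr}\,e^{-H/T}$ and the entropy $\sigma=-\partial F/\partial T$ are per column.

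The natural wall width, magnon density, thermal free energy scale, and reduced sample length are
\begin{align}
w&=(nJ/2g)^{1/3}, & \rho&=(T/2\pi nJ)^{3/2},\nonumber\\
B&=T^2\rho/g, & G&=gL/2T.
\end{align}
We also need the energy of a classical wall,
\begin{equation}
\mathcal E=\min_{|\phi|\le\pi/2}\int_{-\infty}^{\infty}
\left[\tfrac12\phi'^2+|\xi|-\xi\sin\phi\right]d\xi ,
\label{class}
\end{equation}
which we show below to lie between $1.717$ and $1.771$. Our central result is the following. Let $T/J\to0$ and $g/J\to0$ at any relative rate, with $L$ and $L_\perp$ large compared with $w\ln w$. Then
\begin{equation}
F=F_w+F_m+o(B)+O\big(Jw^{-4/3}\ln^2w\big),
\label{main}
\end{equation}
where
\begin{equation}
F_w=\frac{n^2J\mathcal E}{4w},\qquad
F_m=-2B\int_0^G\Li_{5/2}(e^{-u})\,du
\label{FwFm}
\end{equation}
and $\Li_s(z)=\sum_{k\ge1}z^k/k^s$. We derive Eq.~\ref{main} first and then apply it to thermometry and cooling. In the derivations $J=1$ and $\beta=1/T$, and $C$ and $c$ denote positive constants independent of $T$, $g$, and the sample size.

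It is convenient to give each atom $a$ its own Pauli operators $\boldsymbol\tau_a$. Then $H_0=\sum P_{ab}$, where $P_{ab}=(1-\boldsymbol\tau_a\cdot\boldsymbol\tau_b)/4$ projects on the singlet and the sum runs over pairs of atoms on adjacent sites. Physical states are symmetric among the atoms of each site. Dropping this constraint can only increase a partition function, and we drop it in all lower bounds on $F$.

Two elementary inequalities will be used repeatedly. The exchange of two atoms joined by a path of $r$ bonds is a product of the unitary exchanges $1-2P_e$ on those bonds, each used at most twice. The triangle inequality gives $\|P_{ab}\psi\|\le2\sum_e\|P_e\psi\|$, and hence
\begin{equation}
P_{ab}\le4r\sum_{e\in\mathrm{path}}P_e .
\label{path}
\end{equation}
Next, $\tau_a^z-\tau_b^z=2(|s\rangle\langle t_0|+|t_0\rangle\langle s|)$ in terms of the singlet and the unpolarized triplet, and $|t_0\rangle\langle t_0|\le(1-\tau_a^z\tau_b^z)/2$. For any operator $Y$ on the other atoms with $\|Y\|\le1$, the Cauchy--Schwarz inequality therefore gives
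\begin{equation}
|\av{Y(\tau_a^z-\tau_b^z)}|^2\le8\av{P_{ab}}\av{1-\tau_a^z\tau_b^z}.
\label{two}
\end{equation}

We begin with the classical wall, and put $m=\sin\phi$. The trial profile $m=\tanh(\xi/\lambda)$ has energy $1/\lambda+\pi^2\lambda^2/12$. For a lower bound, use $\phi'^2/2\ge\gamma m'-\gamma^2(1-m^2)/2$ with a constant $\gamma>0$. The term $\gamma m'$ integrates to $2\gamma$. Minimizing the other terms over $m$ at each point gives $-(\gamma^2-|\xi|)^2/2\gamma^2$ for $|\xi|<\gamma^2$ and zero elsewhere, so $\mathcal E\ge2\gamma-\gamma^4/3$. Optimizing $\lambda$ and $\gamma$ yields
\begin{equation}
(3/2)^{4/3}\le\mathcal E\le\tfrac32(\pi^2/6)^{1/3},
\label{Ebounds}
\end{equation}
which are the numbers quoted above. The minimizer $m_*=\sin\phi_*$ is unique, and therefore odd. Indeed, $m'^2/(1-m^2)$ is convex in $(m,m')$, and strictly convex between any two points with different $m'$, so two minimizers have the same derivative.

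The wall can be truncated at exponentially small cost. Let $\mathcal E_R\le\mathcal E$ be the minimum of Eq.~\ref{class} on $[-R,R]$ with free ends, and let $e(r)$ be the energy of its minimizer in $r<|\xi|<R$. For $1\le r\le R-1$, replace the part beyond $\pm r$ by a linear return to $\pm\pi/2$ over unit length. If $\theta_\pm$ are the angles remaining at $\pm r$, the new part has energy at most $Cr(\theta_+^2+\theta_-^2)\le-Ce'(r)$. Minimality gives $e\le-Ce'$, so $e(r)\le Ce^{-cr}$. At some $r\in[R-2,R-1]$ we then have $-e'(r)\le Ce^{-cR}$. The replacement at this $r$ produces a profile $\phi_R$ that equals $\pm\pi/2$ beyond $\pm R$ and has energy at most $\mathcal E_R+Ce^{-cR}$. In particular $\mathcal E_R\ge\mathcal E-Ce^{-cR}$. From now on $R$ is a multiple of $\ln w$ large enough to make this error $O(1/w)$, rounded so that $Rw$ is the position of a layer.

Let $H_{\rm in}$ contain the terms of Eq.~\ref{H} that lie within $|x|\le Rw$. The product state whose spins make an angle $\phi_R(x/w)$ with the $xy$ plane has energy at most $F_w+O(R^2/w^2)$ per column. This follows from $1-\cos\theta\le\theta^2/2$ on the bonds and a Riemann sum for the field term. We now show that quantum fluctuations lower this energy by very little, even for $n=1$:
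\begin{equation}
H_{\rm in}/A\ge F_w-Cw^{-4/3}\ln^2w .
\label{wall}
\end{equation}
We will see that this bound holds without the transverse bonds, so we discard them. What remains is an average, over columns and over choices of one atom per site, of Hamiltonians of spin-1/2 chains. In any state such a chain has energy $(n^2/4w)(\mathcal K+\mathcal U)$, where
\begin{equation}
\mathcal K=4w\sum_x\av{P_{x,x+1}},\quad
\mathcal U=\frac1{w^2}\sum_x(|x|-xm_x)
\end{equation}
and $m_x=\av{\tau_x^z}$. We may assume $\mathcal K\le2$, since otherwise there is nothing to prove. Let $c_x=\av{\tau_x^z\tau_{x+1}^z}$, and let $m(\xi)$ be the linear interpolation of $m_x$ in $\xi=x/w$. Regarding $c_x$ as a step function $c(\xi)$, we obtain from Eq.~\ref{two} with $Y=1$
\begin{equation}
\mathcal K\ge\int_{-R}^{R}\frac{m'^2}{2(1-c(\xi))}\,d\xi .
\label{K}
\end{equation}

The key point is that $c_x$ cannot be much smaller than $m_x^2$. Take a block of $\ell$ consecutive sites containing $x$ and $x+1$. By Eq.~\ref{path}, every pair in the block has $\av{P_{ab}}\le C\ell/w$. By Eq.~\ref{two}, applied at most twice, every pair then has $\av{\tau_a^z\tau_b^z}=c_x+O(\sqrt{\ell/w})$, and every site has $\av{\tau_a^z}=m_x+O(\sqrt{\ell/w})$. The variance of the block average of $\tau^z$ is nonnegative, so $c_x\ge m_x^2-C/\ell-C\sqrt{\ell/w}$. Choosing $\ell\approx w^{1/3}$ gives
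\begin{equation}
c(\xi)\ge m(\xi)^2-\eta,\qquad\eta=Cw^{-1/3}.
\label{pos}
\end{equation}
Define $\phi$ by $\sin\phi=m/\sqrt{1+\eta}$. Equations~\ref{K} and~\ref{pos} give $\mathcal K\ge\int\phi'^2/2$. The sum $\mathcal U$ differs from $\int(|\xi|-\xi\sin\phi)$ by $O(\eta R^2)$, including the Riemann sum error, which is $O(R^2/w)$ because $\int m'^2\le4\mathcal K$. Thus $\mathcal K+\mathcal U\ge\mathcal E_R-C\eta R^2$, which proves Eq.~\ref{wall}.

We turn to the magnons. Consider a box with free boundaries, sides between $\ell$ and $2\ell$ with $\ell\ge2$, and $N$ atoms. Let $q$ be the number of flipped atoms and $Z(\beta,u)=\mathrm{Tr}\,e^{-\beta H_0-uq}$. On multiplets of total spin $N/2-k$, the sum of $P_{ab}$ over all pairs is $k(N+1-k)/2\ge kN/4$. Join each pair by a path that follows the three axes in turn, or by a path through a neighboring site if the two atoms share a site. The paths have length $O(\ell)$ and use each bond $O(\ell^4)$ times. Equation~\ref{path} then gives the bound of Ref.~\cite{cgs},
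\begin{equation}
H_0\ge c\,k/\ell^2 .
\label{gap}
\end{equation}

In the sector with $k$ flips, $-H_0$ generates the symmetric exclusion process on the atoms. Liggett's comparison inequality~\cite{liggett} implies that particles started on a set $X$ occupy $X$ again at time $s$ with probability at most $\prod_{a\in X}\sum_{b\in X}p_s(a,b)$, where $p_s$ is the one-particle kernel. For $s\ge\ell^2$ we have $p_s\le C/N$. There are at most $(eN/k)^k$ sets, so the trace of $e^{-sH_0}$ in this sector is at most $C^k$. Apply this to one half of $\beta H_0$ and Eq.~\ref{gap} to the other. If $\ell^2/\beta$ is below a small constant, the multiplets of spin $N/2-k$, each counted once, have total Boltzmann weight at most $2^{-k}$. Their members have $q=k,\dots,N-k$, and so $Z\le\min\{(1-e^{-u})^{-2},2(N+1)\}$. A larger region of $V$ sites can be cut into such boxes by dropping positive bonds, with the result
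\begin{equation}
\frac{\ln Z}{V}\le C\beta^{-3/2}\min\left\{\ln\frac1{1-e^{-u}},\ \ln(2+\beta)\right\}
\label{rough}
\end{equation}
for large $\beta$. The second alternative also holds trivially for bounded $\beta$.

The sharp constant comes from larger boxes. Take sides between $K\beta^{1/2}$ and $2K\beta^{1/2}$, fix $K$ and $u>0$, and let $\beta\to\infty$ with the ratios of the sides to $\beta^{1/2}$ converging. In the sector with $q$ flips, form a symmetrized product $f$ of $q$ cosine standing waves with fixed mode numbers, and evaluate it at the positions of the flipped atoms. These vectors become orthogonal in the limit. The operator $H_0$ acts on $f$ as on free bosons of energy $np^2/2$ at small wave vector $p$, except when two flips occupy adjacent sites $i$ and $j$. The excluded moves then contribute $[f(i,i)+f(j,j)-2f(i,j)]/2$, with the other arguments suppressed. Since $f$ is symmetric, this is a second difference and is $O(1/\beta)$. Such configurations form a fraction $O(\beta^{-3/2})$ of the total. Each $f$ is therefore an eigenvector of $\beta H_0$, with the free eigenvalue, up to a vanishing remainder.

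No other eigenvalues remain finite. Fix a number $\Lambda$ that is not a limiting free eigenvalue, and divide the box into $M^3$ cells. By Eq.~\ref{gap}, a unit vector in the spectral subspace $\beta H_0\le\Lambda$ lies within $CK\sqrt\Lambda/M$ of a state with maximal spin in every cell. Such a state depends only on which cells contain the flips. It is a step function, and can be approximated uniformly in $\beta$ by finitely many of the $f$. For large $M$, all unit vectors of the subspace thus lie within distance $1/2$ of the span of finitely many $f$. They are asymptotically orthogonal to those $f$ whose eigenvalue exceeds $\Lambda$, so the dimension of the subspace is at most the free one.

States with $\beta H_0+uq>\Lambda$ contribute at most $e^{-\Lambda/2}Z(\beta/2,u/2)$ to $Z$, which is $O(e^{-\Lambda/2})$ by Eq.~\ref{rough}. Hence $Z$ converges to the free Bose partition function of the box. Letting $K\to\infty$ afterwards gives
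\begin{equation}
\frac{\ln Z}{V}=\rho\left[\Li_{5/2}(e^{-u})+o(1)\right].
\label{sharp}
\end{equation}
By compactness this is uniform in the shape of the box and for $u$ in any interval $[\delta,1/\delta]$. We also need boxes surrounded by polarized sites. For these we build the vectors $f$ from sine waves. They are symmetric on each site and hence physical, and the min-max principle shows that the physical $\ln Z/V$ is at least the right side of Eq.~\ref{sharp}.

We can now assemble Eq.~\ref{main}. Suppose first that $T\ge w^{-4/3}$. The reduced field $u=g|x|/T$ then varies by only $O(K/w)$ across a box, and it is $o(1)$ at $|x|=Rw$. For an upper bound on $F$, use the product state $\phi_R$ in the wall. Fill the rest of the sample with boxes separated by polarized layers, and replace $u$ by its largest value in each box. The Gibbs variational principle and Eq.~\ref{sharp} give a Riemann sum for $F_m$, so that $F\le F_w+F_m+o(B)+O(R^2/w^2)$.

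For a lower bound, drop the bonds leaving the wall region and write
\begin{equation}
H_{\rm in}\ge(1-\epsilon)H_{\rm in}+\epsilon H_{0,\rm in},\qquad\epsilon=w^{-1/3},
\end{equation}
where $H_{0,\rm in}$ is the exchange part. The first term is bounded by Eq.~\ref{wall}. By Eq.~\ref{rough} at inverse temperature $\epsilon\beta$, the second has free energy at least $-CRwT^{5/2}\epsilon^{-3/2}\ln w$. Relative to $B$ this is $O(\ln^2w/(Tw^{3/2}))$, which vanishes. Outside the wall we drop the bonds between boxes and replace $u$ by its smallest value in each. We use Eq.~\ref{sharp} for $\delta\le u\le1/\delta$ and Eq.~\ref{rough} for all other $u$. Since $\ln(1-e^{-u})$ is integrable, the latter contribution divided by $B$ vanishes with $\delta$. The outer free energy is thus at least $F_m-o(B)$, which completes this case. For $T<w^{-4/3}$, the free energy lies between its values at $T=w^{-4/3}$ and at $T=0$. Throughout this range $B=O(w^{-5/3})$, which is absorbed in the last term of Eq.~\ref{main}.

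Spin gradient thermometry assigns to a measured profile the temperature $T_{\rm app}$ of the curve $\tanh(gx/2T_{\rm app})$ that has the same width. To be definite we match first moments, and define
\begin{equation}
\frac{\pi^2T_{\rm app}^2}{3g^2}=\sum_x(|x|-xm_x)=\frac2n\frac{\partial F}{\partial g}.
\end{equation}
Because $F$ is concave in $g$, its derivative lies between the difference quotients at $(1\pm\alpha)g$. We insert Eq.~\ref{main}, take the limit, and then let $\alpha\to0$. For a long sample, $G\to\infty$, this gives the calibration curve
\begin{equation}
T_{\rm app}^2\simeq\frac{\mathcal E}{\pi^2}(gw)^2+\frac{12\,\zeta(7/2)}{\pi^2n}\,\rho\,T^2 ,
\label{calib}
\end{equation}
where $\simeq$ means that the ratio of the two sides tends to one. The first term sets a floor on the reading, at $0.33\,(nJ)^{1/3}g^{2/3}$; Eq.~\ref{Ebounds} places the coefficient between $0.331$ and $0.337$. The second term is smaller than $T^2$ by a factor of order $(T/J)^{3/2}$. For $gw\ll T\ll J$ the width therefore underestimates the temperature by a large factor. The low-temperature corrections discussed in Ref.~\cite{weld} have the opposite sign.

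A valid thermometer survives in the wings of the profile. Consider any limit in which
\begin{equation}
T/J\to0,\qquad G\ge G_0,\qquad T\rho/g\ge\sigma_0,
\label{regime}
\end{equation}
for arbitrary positive constants $G_0$ and $\sigma_0$, still with $L_\perp\gg w\ln w$. Then $L\ge cw^{9/5}$ and $B\ge cw^{-6/5}$, so Eq.~\ref{main} applies and its whole error is $o(B)$. Let $\chi$ be continuous with compact support in $(0,\infty)$, and change the reduced field from $u$ to $u+\lambda\chi(u)$, with $\lambda$ small. The wall region is unaffected, and the derivation above holds with this replacement in the integrand of $F_m$. Concavity in $\lambda$ then gives
\begin{multline}
\sum_x\chi(g|x|/T)\,\nu_x\\
=\frac{2T\rho}{g}\left[\int_0^G\chi(u)\,\Li_{3/2}(e^{-u})\,du+o(1)\right].
\label{wings}
\end{multline}
On the scale $T/g$, the minority atoms thus have density $\rho\,\Li_{3/2}(e^{-g|x|/T})$. The shape of this curve depends only on $g/T$, so a fit with free amplitude gives $T$ without knowledge of $J$. This is a real-space counterpart of magnon thermometry in condensates~\cite{olf}.

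Demagnetization cooling is governed by the entropy. Under the conditions of Eq.~\ref{regime}, the term $F_w$ is independent of temperature and cancels from difference quotients in $T$. Concavity therefore gives $\sigma\simeq\sigma_m=-\partial F_m/\partial T$, where
\begin{equation}
\sigma_m=\frac{2T\rho}{g}\int_0^G\left[\tfrac52\Li_{5/2}(e^{-u})+u\,\Li_{3/2}(e^{-u})\right]du .
\label{entropy}
\end{equation}
Both $\sigma$ and $\sigma_m/T^{3/2}$ increase with $T$, so this relation can be inverted. If the solution $T_*$ of $\sigma_m(T_*)=\sigma$ satisfies Eq.~\ref{regime}, the true temperature at entropy $\sigma$ is $T\simeq T_*$. For a long sample the integral equals $\frac72\zeta(7/2)$. On every isentrope with $\sigma>0$ we then have, as $g\to0$,
\begin{equation}
T\simeq\left[\frac{(2\pi nJ)^{3/2}g\sigma}{7\zeta(7/2)}\right]^{2/5}
\approx1.32\,(nJ)^{3/5}(g\sigma)^{2/5}.
\label{law}
\end{equation}

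For $n=1$, independent sites would give $T=3g\sigma/\pi^2$, which is too low by the diverging factor $4.3\,(J/g\sigma)^{3/5}$. Superexchange thus slows the cooling without ending it. The temperature levels off only when $T/g$ becomes comparable to $L$. As $G\to0$, Eq.~\ref{entropy} tends to $\frac52\zeta(5/2)\rho L$, in agreement with the zero-field result of Ref.~\cite{cgs}. Along the isentrope of Eq.~\ref{law}, the first term of Eq.~\ref{calib} eventually dominates. The width then gives the same reading for every entropy, and $T_{\rm app}/T$ vanishes as $g^{4/15}$. By contrast, the number of minority atoms per column in a fixed window of $u$ in Eq.~\ref{wings} tends to a nonzero multiple of $\sigma$, so the signal in the wings persists.

The wall develops magnetic order while the gradient is still on. At fixed $\sigma$, and under Eq.~\ref{regime}, the mean energy per column is $F+T\sigma=F_w+O(w^{-6/5})$. Comparison with Eq.~\ref{wall} shows that the transverse bonds in the wall carry energy $O(w^{-6/5})$ per column, and that $\mathcal K+\mathcal U\to\mathcal E$. The interpolated profiles have bounded $\int m'^2$, and any locally uniform limit of them minimizes Eq.~\ref{class}. By uniqueness they converge to $m_*$.

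Let $\bar c$ be a weak limit of $c(\xi)$, so that $m_*^2\le\bar c\le1$ by Eq.~\ref{pos}. The right side of Eq.~\ref{K} is the supremum, over test functions $\gamma(\xi)$, of $\int[\gamma m'-\gamma^2(1-c)/2]$, and is therefore lower semicontinuous. Since $\mathcal K+\mathcal U\to\mathcal E$, it follows that $\int m_*'^2/(1-\bar c)\le\int m_*'^2/(1-m_*^2)$. Where $|m_*|<1$, the Euler equation $\phi_*''=-\xi\cos\phi_*$ shows that $m_*'\ne0$ almost everywhere. Hence $\bar c=m_*^2$.

Now take atoms $a$ and $b$ on sites $i$ and $j$ of layer $x$, a transverse distance $r>0$ apart. Equation~\ref{path} bounds the sum of $\av{P_{ab}}$ over the layers of the wall by $Cr^2w^{-6/5}$. Its average over a range of order $w$ thus vanishes if $r\ll w^{11/10}$. By Eqs.~\ref{path} and~\ref{two}, the average of $|\av{\tau_a^z\tau_b^z}-c_x|$ vanishes as well. Using $\boldsymbol\tau_a\cdot\boldsymbol\tau_b=1-4P_{ab}$, we find for every continuous $\chi$ of compact support
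\begin{equation}
\frac1w\sum_x\chi\!\left(\frac xw\right)\frac{\av{S_i^xS_j^x+S_i^yS_j^y}}{S^2}
\to\int\chi\cos^2\phi_*\,d\xi .
\label{order}
\end{equation}
Since $\phi_*(0)=0$, the center of the wall is an $xy$ ferromagnet with a saturated moment, coherent over distances much larger than its thickness.

The cooling law extends, as an inequality, to anisotropic and antiferromagnetic couplings. Add to Eq.~\ref{H} the terms
\begin{equation}
D_1\sum_{\av{ij}}S_i^zS_j^z+D_2\sum_i(S_i^z)^2
\label{aniso}
\end{equation}
with any fixed $D_1,D_2\ge0$. The unequal scattering lengths of $^{87}$Rb produce terms of this form and sign. For $D_2=0$, the choice $D_1=J$ gives the $xy$ model. The choice $D_1=2J$, with $L_\perp$ even, gives the Heisenberg antiferromagnet after a rotation of one sublattice. Define the saturation field $h_s=3nD_1+(n-1)D_2$, and redefine $u=(g|x|-h_s)/T$ and $G=(gL/2-h_s)/T$. Our second result is that, under Eq.~\ref{regime},
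\begin{equation}
\sigma\ge[1-o(1)]\,\sigma_m,\quad\text{and hence}\quad T\le[1+o(1)]\,T_* .
\label{univ}
\end{equation}
Physically, a magnon gas at each saturation front stores entropy, as happens near field-induced critical points in solids~\cite{wolf}. The proof requires no knowledge of the state between the fronts. It uses a comparison with a product state, as in the thermal area law~\cite{area}.

Within either half of the sample, Eq.~\ref{aniso} equals a constant, a field $-h_sq_i$, and the repulsions $D_1q_iq_j$ and $D_2q_i(q_i-1)$, plus a nonnegative field on the end layer. Cut the sample just outside the layers $\pm x_0$, where $u>0$. Assign the constants to the inner part and the single-site terms to their own sides, so that only the nonnegative terms $\sum P_{ab}+D_1q_iq_j$ cross the cuts. They cost $n\nu_{x_0}$ per column if the next layers are polarized. In lower bounds on the outer free energy the repulsions can be dropped. In upper bounds they change nothing, because their matrix elements between the normalized vectors $f$ are $O(\beta^{-3/2})=o(1/\beta)$.

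Take the Gibbs state at $T'=(1-\alpha)T$, and let $\nu_x$ refer to this state. Let $E_{\rm in}$ and $\sigma_{\rm in}\ge0$ be the energy and entropy of its inner part, and let $\Phi$ be the energy minus $T'$ times the entropy of its outer part, all per column. Subadditivity of entropy gives
\begin{equation}
F(T')\ge E_{\rm in}-T'\sigma_{\rm in}+\Phi .
\label{sub}
\end{equation}
We first show that the cuts can be placed where they cost little. Use as a trial state at $T'$ the same inner part with a fully polarized exterior. Comparison with Eq.~\ref{sub} gives $\Phi\le n\nu_{x_0}$. On the other hand, we can set aside half of the outer field energy and apply Eq.~\ref{rough} to the remainder. For any $x_0$ in the window $\delta\le u\le2\delta$, with $2\delta<G_0$, this yields
\begin{equation}
\delta\,T\,Q(x_0)\le n\nu_{x_0}+CB,\qquad Q(x_0)=\sum_{x>x_0}\nu_x .
\label{tail}
\end{equation}
Suppose that $\nu_x>\delta B$ throughout the window. Then $Q(x-1)=Q(x)+\nu_x\ge(1+c_\delta T)Q(x)$. The window contains about $\delta T/g$ layers and $g\le CT^{5/2}$, so $Q$ changes across it by a factor of at least $\exp(c_\delta T^{-1/2})$. But before the last layer $Q$ lies between $\delta B$ and $C(1+B)/(\delta T)$, and the ratio of these bounds is $O(T^{-2})$ because $B\ge\sigma_0T$. This is a contradiction for small $T$, so some $x_0$ has $\nu_{x_0}\le\delta B$.

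With this $x_0$, form a trial state at $T$ from the same inner part and an exterior of boxes separated by polarized layers. Omitting the region $u<2\delta$ costs at most $C\delta B$, and so
\begin{equation}
F(T)\le E_{\rm in}-T\sigma_{\rm in}+F_m(T)+C\delta B+o(B).
\label{trial}
\end{equation}
Our lower bound for the outer region gives $\Phi\ge F_m(T')-o(B)$. Subtracting Eq.~\ref{trial} from Eq.~\ref{sub} and using concavity, we obtain
\begin{align}
\alpha T\sigma(T)&\ge F(T')-F(T)\nonumber\\
&\ge F_m(T')-F_m(T)-C\delta B-o(B).
\end{align}
Letting $\delta\to0$ and then $\alpha\to0$ proves Eq.~\ref{univ}.

The isotropic ferromagnet is therefore asymptotically the least favorable member of this family. As an example, take the spin-1/2 antiferromagnet, for which $h_s=6J$, and stop the ramp when the ends of the sample are just past saturation, so that $gL\to12J$ and $G\to\infty$. For a small entropy per atom $s=\sigma/L$, Eq.~\ref{univ} then gives $T\le3.57\,Js^{2/5}$. The Curie and N\'eel temperatures of the uniform models are positive multiples of $J$~\cite{curie,dls,kls}, so in these limits the sample is cooled arbitrarily far below them.

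These results have several limitations. They concern the spin Hamiltonian at uniform filling in a box, and $\sigma$ is the entropy held by the spins. Harmonic confinement and the particle-hole entropy treated in Ref.~\cite{weld} are not included. We assume equilibrium, and do not estimate the time needed for the long-distance spin transport that the method requires~\cite{natu,schach}. The formulas are asymptotic, and our error bounds decrease too slowly to certify their accuracy for samples of a few tens of layers. Equation~\ref{order} establishes order over a diverging but finite distance. For anisotropic couplings we have proved only the upper bound on the temperature.

We have determined the low-temperature, weak-gradient thermodynamics of a two-component Mott insulator with superexchange included quantum mechanically. Below the superexchange scale the linear cooling law is replaced by $T\propto g^{2/5}$, which also bounds the temperature of easy-plane magnets and antiferromagnets. For isotropic exchange the center of the domain wall orders and loses its sensitivity to temperature, which can instead be read from the wings of the same spin images.

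\end{document}
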